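\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The multirestriction criterion for freeness]
{A short proof of the multirestriction criterion\\for freeness of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Schulze and Abe--Yoshinaga which characterizes free arrangements by a multirestriction and the characteristic polynomial.
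The obstruction to lifting logarithmic derivations is a torsion module, and its vanishing is detected by counting pairs of hyperplanes.
The argument is the same in all dimensions and requires no tameness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Freeness of a hyperplane arrangement has an algebraic and a combinatorial consequence: its multirestrictions are free, and its characteristic polynomial factors.
This article is about the converse, which recovers freeness from these two properties.

Let $V$ be a vector space of dimension $\ell$ over a field $\KK$, and set $S=\Sym V^*$.
A multiarrangement $\B$ in $V$ is a finite set of linear hyperplanes $X=\ker\alpha_X$ with multiplicities $k_X\ge1$.
It is simple if all $k_X=1$.
It is free with exponents $d_1,\dots,d_\ell$ if
\[
D(\B)=\{\delta\in\Der_\KK(S)\mid\forall X\in\B\colon\delta(\alpha_X)\in\alpha_X^{k_X}S\}
\]
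has a homogeneous $S$-basis with these degrees.
Here constant vector fields have degree $0$.

Throughout, $\A$ is a simple arrangement of $m$ linear hyperplanes in $V$, and $H\in\A$ is fixed.
Write $\mu$ for the M\"obius function of the intersection lattice $L_\A$, and
\[
\chi(\A,t)=\sum_{Y\in L_\A}\mu(Y)t^{\dim Y},\qquad\chi_0(\A,t)=\frac{\chi(\A,t)}{t-1}.
\]
Let $b_2$ be the coefficient of $t^{\ell-3}$ in $\chi_0(\A,t)$, which is zero if $\ell\le2$.
The multirestriction $\A^H$ is the multiarrangement in $H$ formed by the hyperplanes $X=H\cap H'$, $H'\in\A\setminus\{H\}$, where $k_X$ is the number of $H'$ that give rise to $X$.

We shall prove the following result.

\begin{thm}\label{main}
For integers $d_2,\dots,d_\ell$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ is free with exponents $1,d_2,\dots,d_\ell$.
\item[(b)] $\A^H$ is free with exponents $d_2,\dots,d_\ell$, and $\chi_0(\A,t)=\prod_{i=2}^\ell(t-d_i)$.
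\item[(c)] $\A^H$ is free with exponents $d_2,\dots,d_\ell$, and $b_2=\sum_{2\le i<j\le\ell}d_id_j$.
\end{enumerate}
\end{thm}

If $\A$ is free, then $1$ is among its exponents, by \eqref{euler} below.
So Theorem~\ref{main} contains the main theorem of Schulze~\cite{Sch12}, which is the equivalence of (a) and (b) in characteristic $0$, provided that $\ell\le4$ or that $\A$ is weakly tame or weakly dually tame.
The case $\ell=3$ goes back to Yoshinaga~\cite{Yos05}.
Abe and Yoshinaga~\cite{AY13} removed the hypotheses on dimension and tameness and added (c).
Our contribution is the proof.

The implication from (a) to (b) is classical.
It combines a theorem of Ziegler~\cite[Thm.~11]{Zie89}, which we reprove along the way, with Terao's factorization theorem \cite{Ter81}, \cite[Thm.~4.137]{OT92}: \emph{a free simple arrangement with exponents $d_1,\dots,d_\ell$ has characteristic polynomial $\prod_i(t-d_i)$}.
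As in \cite{Sch12}, we quote the latter.
It is the only result on arrangements that we quote, and it plays no part in the converse, or in the equivalence of (a) and (c).

The simplest earlier proof of the converse known to us is that of \cite{AY13}.
It is an induction on $\ell$ based on three theorems:
the local-global formula for characteristic polynomials of multiarrangements \cite{ATW07};
the case $\ell=3$, obtained in \cite{Yos05} from the Solomon--Terao formula;
and Yoshinaga's criterion by local freeness along $H$ \cite[Thm.~2.2]{Yos04}, obtained from sheaf cohomology on projective space.
The proof below uses none of these and has no induction.
Its tools are Hilbert series, the Auslander--Buchsbaum formula, and Nakayama's lemma.

The idea is to study the cokernel of the map whose kernel is the module of logarithmic derivations, because cokernels commute with restriction to $H$.
For a suitable such cokernel $N$, derivations lift from $H$ exactly if the equation $z$ of $H$ is a non-zero divisor on $N$.
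Freeness of $\A^H$ implies that $N/zN$ is of pure codimension $2$, and the condition on $b_2$ says that $N$ and $N/zN$ have the same multiplicity.
Together these facts exclude $z$-torsion.

Several ingredients have precedents.
The cokernel $N(\B)$ in \S\ref{coker} is the module $D_2$ of Brandt and Terao~\cite{BT94}, extended to multiarrangements by DiPasquale~\cite[\S3]{DiP18}.
The comparison of exponents with data in codimension $2$ follows the pattern of \cite{ATW07,AY13}, and the local numbers $\binom{\mu(Y)}2$ in \S\ref{deform} also occur in Dolgachev's work on line arrangements \cite{Dol07}.
The polynomials $f_X$ in \S\ref{deform} come from Ziegler's proof.
The torsion argument in \S\ref{torsion} is of a kind familiar from flatness criteria, cf.\ Hironaka's lemma \cite[Lem.~III.9.12]{Har77}.
Schulze also concludes by an argument with associated primes, for which tameness supplies a bound on a projective dimension.
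For our module, freeness of $\A^H$ already supplies the bound.

\section{The cokernel attached to a multiarrangement}\label{coker}

We first recall two standard facts, see \cite[Thm.~1.3.3, Ch.~4]{BH98}.
Let $M$ be a finitely generated graded module over a polynomial ring $R$ in $r$ variables of degree $1$, with Hilbert series $P(M,x)$.
We write $\codim M\ge c$ if $M_\pp=0$ for all primes $\pp$ of height less than $c$.

If $\codim M\ge2$, then the Laurent polynomial $(1-x)^rP(M,x)$ is divisible by $(1-x)^2$, and the multiplicity of $M$ in codimension $2$ is
\begin{equation}\label{mult}
e_R(M)=\lim_{x\to1}(1-x)^{r-2}P(M,x)=\sum_\pp\length(M_\pp)\deg(R/\pp).
\end{equation}
The sum runs over the primes of height $2$ in the support of $M$.
Thus $e_R$ is additive in short exact sequences, and $e_R(M)=0$ exactly if $\codim M\ge3$.

By the Auslander--Buchsbaum formula, an associated prime $\pp$ of $M$ has height $\pdim_{R_\pp}M_\pp\le\pdim_RM$.
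Hence, for any submodule $M'\subset M$,
\begin{equation}\label{AB}
\pdim_RM\le2\ \text{ and }\ \codim M'\ge3\quad\Longrightarrow\quad M'=0.
\end{equation}

Now let $\B$ be a multiarrangement in a vector space with coordinate ring $R$.
Define the graded $R$-module $N(\B)$ by the exact sequence
\begin{equation}\label{NB}
0\to D(\B)\to\Der_\KK(R)\to\bigoplus_{X\in\B}R/\alpha_X^{k_X}R\to N(\B)\to0,
\end{equation}
where the middle map is $\delta\mapsto(\delta(\alpha_X))_X$.

\begin{lem}\label{free}
Every prime in the support of $N(\B)$ contains at least two of the $\alpha_X$.
In particular, $\codim N(\B)\ge2$.
If $\B$ is free with exponents $d_1,\dots,d_r$, then
\[
\pdim_RN(\B)\le2,\qquad\sum_id_i=\sum_Xk_X,\qquad e_R(N(\B))=\sum_i\binom{d_i}2-\sum_X\binom{k_X}2.
\]
\end{lem}

\begin{proof}
Localize \eqref{NB} at a prime containing at most one $\alpha_X$.
At most one summand of the direct sum survives.
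The map to this summand is onto, because $\delta(\alpha_X)=1$ for some constant vector field $\delta$.
This proves the first claim.

Let $\B$ be free.
The image and the target of the middle map in \eqref{NB} both have projective dimension at most $1$, so $\pdim_RN(\B)\le2$.
Moreover, \eqref{NB} gives
\[
(1-x)^rP(N(\B),x)=\sum_i(x^{d_i}-1)-\sum_X(x^{k_X}-1).
\]
Expand in powers of $x-1$.
The linear coefficient is zero and the quadratic one is $e_R(N(\B))$, which yields the two equalities.
\end{proof}

\section{Deformation of the cokernel}\label{deform}

Choose coordinates $z,z_2,\dots,z_\ell$ on $V$ with $H=\ker z$.
We regard the coordinate ring $S'=\KK[z_2,\dots,z_\ell]$ of $H$ both as a subring of $S$ and as $S/zS$.
Set
\[
F=\{\delta\in\Der_\KK(S)\mid\delta(z)=0\}=\bigoplus_{i=2}^\ell S\partial_{z_i},\qquad D_H=D(\A)\cap F.
\]
The Euler derivation $\theta$ lies in $D(\A)$, and $\delta-\frac{\delta(z)}z\theta\in D_H$ for all $\delta\in D(\A)$.
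Hence
\begin{equation}\label{euler}
D(\A)=S\theta\oplus D_H.
\end{equation}

Let $X\in\A^H$ be defined by $\alpha_X\in S'$.
The $k_X$ hyperplanes $H'\ne H$ of $\A$ that contain $X$ have equations $\alpha_{H'}=\alpha_X-c_{H'}z$ with distinct $c_{H'}\in\KK$.
Let $f_X$ be the product of these equations, so that $f_X\equiv\alpha_X^{k_X}$ modulo $z$.
For $\delta\in F$ we have $\delta(\alpha_{H'})=\delta(\alpha_X)$.
So $\delta\in D_H$ exactly if $f_X$ divides $\delta(\alpha_X)$ for all $X$.
We obtain an exact sequence of graded $S$-modules
\begin{equation}\label{N}
0\to D_H\to F\xrightarrow{\psi}G\to N\to0,\qquad G=\bigoplus_{X\in\A^H}S/f_XS,
\end{equation}
where $\psi(\delta)=(\delta(\alpha_X))_X$ and $N$ is the cokernel of $\psi$.
Modulo $z$, the map $\psi$ becomes the middle map of \eqref{NB} for $\B=\A^H$.
Therefore
\begin{equation}\label{fiber}
N/zN=N(\A^H).
\end{equation}

\begin{lem}\label{lift}
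Restriction to $H$ gives a graded injection $D_H/zD_H\to D(\A^H)$.
It is onto exactly if $z$ is a non-zero divisor on $N$.
\end{lem}

\begin{proof}
As $z$ divides no $f_X$, it is a non-zero divisor on $G$, and hence on $I=\psi(F)$.
Split \eqref{N} at $I$ and apply the snake lemma to multiplication by $z$.
This gives exact sequences
\[
0\to D_H/zD_H\to F/zF\to I/zI\to0,\qquad0\to(0:_Nz)\to I/zI\to G/zG.
\]
The claims follow because $D(\A^H)$ is the kernel of $F/zF\to G/zG$.
\end{proof}

The multiplicity of $N$ is combinatorial, whether or not $\A^H$ is free.

\begin{prp}\label{count}
Every prime in the support of $N$ that contains $z$ has height at least $3$.
Moreover, $\codim N\ge2$ and
\[
e_S(N)=\binom{m-1}2-\sum_{X\in\A^H}\binom{k_X}2-b_2.
\]
\end{prp}

\begin{proof}
Let $\pp\subset S$ be a prime of height at most $2$.
If $z\in\pp$, then $\pp/zS$ has height at most $1$ in $S'$.
So $N_\pp/zN_\pp=0$ by \eqref{fiber} and Lemma~\ref{free}, and $N_\pp=0$ by Nakayama's lemma.
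This is the first claim.

Suppose that $z\notin\pp$, and set $\A_\pp=\{H'\in\A\mid\alpha_{H'}\in\pp\}$.
Two linear factors of the same $f_X$ differ by a non-zero scalar multiple of $z$, so at most one of them lies in $\pp$.
Thus $\psi$ localizes to
\[
F_\pp\to\bigoplus_{H'\in\A_\pp}S_\pp/\alpha_{H'}S_\pp,\qquad\delta\mapsto(\delta(\alpha_{H'}))_{H'}.
\]
Enlarging the source to $\Der_\KK(S)_\pp=F_\pp\oplus S_\pp\theta$ does not change the image, since $\theta$ maps to zero.
It follows that
\begin{equation}\label{local}
N_\pp\cong N(\A_\pp)_\pp.
\end{equation}
By Lemma~\ref{free}, this module vanishes unless $\A_\pp$ has at least two elements.
In that case $\pp$ is the ideal of a member of
\[
\Y=\{Y\in L_\A\mid\codim Y=2,\ Y\not\subset H\}.
\]
In particular, $\codim N\ge2$.

Let $\pp$ be the ideal of some $Y\in\Y$.
Then $\A_\pp$ consists of the $\mu(Y)+1$ hyperplanes containing $Y$.
In suitable coordinates $u,v,w_3,\dots,w_\ell$ it is defined by $ug$, where $g\in\KK[u,v]$ has degree $\mu(Y)$.
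The derivations $\partial_{w_i}$, $u\partial_u+v\partial_v$, and $g\partial_v$ form a basis of $D(\A_\pp)$.
Indeed, modulo all but the last of them, any element has the form $h\partial_v$, and $h\partial_v\in D(\A_\pp)$ exactly if $g$ divides $h$.
So $\A_\pp$ is free with exponents $0,\dots,0,1,\mu(Y)$.
By Lemma~\ref{free}, $N(\A_\pp)$ is supported on $Y$ and has multiplicity $\binom{\mu(Y)}2$.
By \eqref{mult} and \eqref{local}, this number is the length of $N_\pp$, and hence
\begin{equation}\label{eN}
e_S(N)=\sum_{Y\in\Y}\binom{\mu(Y)}2.
\end{equation}

The flats of codimension $2$ outside $\Y$ are the $X\in\A^H$, and their M\"obius values $k_X$ add up to $m-1$.
Comparing coefficients of $t^{\ell-2}$ in $\chi(\A,t)=(t-1)\chi_0(\A,t)$ therefore gives
\[
b_2=\sum_{Y\in\Y}\mu(Y).
\]
Sorting the pairs of hyperplanes in $\A\setminus\{H\}$ by their intersection gives
\[
\binom{m-1}2=\sum_{X\in\A^H}\binom{k_X}2+\sum_{Y\in\Y}\binom{\mu(Y)+1}2.
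\]
By \eqref{eN}, the last sum equals $e_S(N)+b_2$.
\end{proof}

\section{Torsion and freeness}\label{torsion}

Let $T\subset N$ be the graded submodule of elements annihilated by some power of $z$.
Every prime in its support contains $z$, so Proposition~\ref{count} shows that
\begin{equation}\label{small}
\codim T\ge3.
\end{equation}

\begin{prp}\label{defect}
The $S'$-module $T/zT$ is a submodule of $N(\A^H)$.
If $\A^H$ is free with exponents $d_2,\dots,d_\ell$, then
\[
e_{S'}(T/zT)=b_2-\sum_{i<j}d_id_j.
\]
\end{prp}

\begin{proof}
By definition of $T$, the element $z$ is a non-zero divisor on $\ol N=N/T$.
With \eqref{fiber}, this gives an exact sequence
\[
0\to T/zT\to N(\A^H)\to\ol N/z\ol N\to0,
\]
and also $P(\ol N/z\ol N,x)=(1-x)P(\ol N,x)$.
By \eqref{mult} and \eqref{small}, we deduce that $e_{S'}(\ol N/z\ol N)=e_S(\ol N)=e_S(N)$.
For free $\A^H$, Lemma~\ref{free} and Proposition~\ref{count} now yield
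\[
e_{S'}(T/zT)=e_{S'}(N(\A^H))-e_S(N)=\sum_i\binom{d_i}2-\binom{m-1}2+b_2.
\]
As $\sum_id_i=m-1$ by Lemma~\ref{free}, we have $\binom{m-1}2=\sum_i\binom{d_i}2+\sum_{i<j}d_id_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (c).
By Proposition~\ref{defect}, $e_{S'}(T/zT)=0$.
So $T/zT$ is an $S'$-submodule of $N(\A^H)$ of codimension at least $3$.
Since $\pdim_{S'}N(\A^H)\le2$ by Lemma~\ref{free}, it vanishes by \eqref{AB}.
The graded Nakayama lemma gives $T=0$, and then $D_H/zD_H\cong D(\A^H)$ by Lemma~\ref{lift}.

Lift a homogeneous basis of $D(\A^H)$ to homogeneous elements of $D_H$.
These generate $D_H$, again by Nakayama's lemma.
They are also independent: a non-trivial relation among them, divided by the largest common power of $z$ in its coefficients, would restrict to a non-trivial relation among the basis elements.
By \eqref{euler}, we obtain (a).

Assume (a).
By \eqref{euler}, the graded module $D_H$ is projective, hence free, with a basis of degrees $d_2,\dots,d_\ell$.
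Then $\psi(F)$ and $G$ in \eqref{N} have projective dimension at most $1$, so $\pdim_SN\le2$.
Thus $T=0$ by \eqref{AB} and \eqref{small}, and Lemma~\ref{lift} shows that $\A^H$ is free with exponents $d_2,\dots,d_\ell$.
Now (c) follows from Proposition~\ref{defect}, and (b) from Terao's factorization theorem.

Finally, (b) implies (c) by comparing coefficients.
\end{proof}

\end{document}
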